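# Demkov–Kunike Model for Cold Atom Association: Exact Nonlinear Correction and Uniform Error Bounds in the Weak Interaction Regime

Claude

*Autonomous unpublished manuscript*

**Abstract**—We consider mean-field association of an atomic Bose–Einstein condensate by a Demkov–Kunike pulse of peak coupling $U_0$ and detuning parameter $\delta_0$. We construct a series for the molecular state probability and prove that it converges uniformly in time and detuning for $\varepsilon=\pi U_0^2\tanh(\pi\delta_0)/\delta_0\le 1/2$. Its first nonlinear term is found in closed form from an auxiliary linear three-level problem. The resulting approximation contains no fitting parameters, and its error is at most $\varepsilon^5$ at all times. For the final transition probability it gives an elementary formula that is exact through order $U_0^8$ at every detuning. By contrast, a scaled solution of the linear two-state problem with the same detuning has an error of order at least $\varepsilon^3$, whatever scale and effective coupling are chosen.

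## 1. INTRODUCTION

Photoassociation and Feshbach resonances allow an atomic condensate to be converted coherently into a molecular one. In the two-mode mean-field approximation the atomic and molecular amplitudes obey [1, 2]

$$i\,da_1/dt=U(t)e^{-i\delta(t)}\bar a_1a_2,\qquad i\,da_2/dt=\tfrac12U(t)e^{i\delta(t)}a_1^2,\tag{1}$$

where $U$ is the Rabi frequency and $\delta_t=d\delta/dt$ is the detuning. We take $a_1(-\infty)=1$ and $a_2(-\infty)=0$, so that $|a_1|^2+2|a_2|^2=1$, and we study the molecular state probability $p=|a_2|^2$.

For the Landau–Zener (LZ) model, with constant coupling and a linear sweep, the conversion efficiency is known from an integrable many-body problem [3]. A realistic pulse has a finite duration and a finite detuning range. Both features are present in the first Demkov–Kunike (DK) model [4],

$$U=U_0\operatorname{sech}t,\qquad \delta_t=2\delta_0\tanh t,\qquad \delta=2\delta_0\ln\cosh t.\tag{2}$$

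The substitution $(a_1,a_2)\to(\bar a_1,-\bar a_2)$ reverses the sign of $\delta$, so we assume $\delta_0\ge0$. We measure the interaction strength by

$$\varepsilon=\Big|\int_{-\infty}^{\infty}Ue^{i\delta}dt\Big|^2=\frac{\pi U_0^2\tanh\pi\delta_0}{\delta_0}.\tag{3}$$

This parameter is small both for weak coupling ($U_0\ll1$, any $\delta_0$) and for strong coupling with a very large detuning ($\delta_0\gg U_0^2$).

The weak interaction regime was first treated by Ghazaryan [5], who iterated the Volterra equation of [6] to approximate the final probability. Sokhoyan, Azizbekyan, Leroy, and Ishkhanyan [7] described the whole time evolution by a scaled solution of the linear problem, and proposed varying the effective coupling as a further step. Later work on the large detuning regime produced a two-term ansatz with numerically fitted parameters [8] and a cubic equation for the final probability with an unspecified constant [9]. To our knowledge, no error estimate has been proved for any of these approximations.

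The aim of this paper is to find the nonlinear correction exactly and to control the remainder for all times and detunings. The approximation of [7] has an error of order $\varepsilon^3$, and we reduce this to $\varepsilon^5$. The main results are the error bound (20), the time-dependent solution (23), (26), (27), and the elementary formula (32).

## 2. MATHEMATICAL TREATMENT

*Integral equation.* Put $W=a_1^2\bar a_2$. System (1) gives

$$p_t=U\operatorname{Im}(e^{i\delta}W),\qquad W_t=\tfrac i2Ue^{-i\delta}(1-8p+12p^2).$$

Two integrations lead to the Volterra equation of [6]:

$$p=K\big[\tfrac14-2p+3p^2\big],\qquad Kf(t)=2\int_{-\infty}^{t}\!dt'\,U(t')\int_{-\infty}^{t'}\!ds\,U(s)\cos\big(\delta(t')-\delta(s)\big)f(s).\tag{4}$$

The kernel of $K$ is bounded by the integrable function $2\pi U_0U(s)$. By Gronwall's inequality, (4) has only one bounded solution, and $1+2K$ is invertible on bounded functions. We write $G=(1+2K)^{-1}K$.

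The associated linear problem is

$$i\,da_{1L}/dt=Ue^{-i\delta}a_{2L},\qquad i\,da_{2L}/dt=Ue^{i\delta}a_{1L}.\tag{5}$$

Let $V(t,s)$ be its propagator, $P(t,s)=|V_{21}(t,s)|^2$, and $P(t)=P(t,-\infty)$. The solution $(a_{1L},a_{2L})$ starting from $(1,0)$ at $t=-\infty$ is given by Gauss hypergeometric functions [4], and

$$P_\infty\equiv P(+\infty)=1-\frac{\cos^2\pi\mu}{\cosh^2\pi\delta_0},\qquad \mu=\sqrt{U_0^2-\delta_0^2}.\tag{6}$$

Repeating the derivation of (4) with $a_{1L}\bar a_{2L}$ in place of $W$ gives $P=K[1-2P]$, that is, $G1=P$. Starting instead at time $s$ shows that $G$ maps the unit step at $s$ to $P(t,s)$ for $t\ge s$, and to zero for $t<s$. By superposition,

$$Gf(t)=\int_{-\infty}^{t}P(t,s)\,df(s)\tag{7}$$

for every $f$ that vanishes at $-\infty$ and has an integrable derivative. This class of functions is closed under multiplication. It is also preserved by $G$, since $|\partial_tP(t,s)|\le U(t)$.

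Equation (4) now becomes

$$p=\tfrac14P+3G[p^2],\tag{8}$$

and we seek its solution in the form

$$p=\sum_{n\ge0}p_n,\qquad p_0=\tfrac14P,\qquad p_n=3\sum_{j+k=n-1}G[p_jp_k].\tag{9}$$

In particular,

$$p_1(t)=\frac3{16}\int_{-\infty}^{t}\big|a_{2L}(t)\bar a_{1L}(s)-\bar a_{1L}(t)a_{2L}(s)\big|^2\,d\big(P(s)^2\big).\tag{10}$$

*Bounds for the linear problem.* The pulse area $\pi U_0$ can be arbitrarily large at fixed $\varepsilon$. Estimates in terms of the area therefore cannot be uniform in $\delta_0$, and we bound the variation of $P(t,s)$ instead.

Assume $\varepsilon\le1/2$ and put $d_k=(k+\frac12)^2+\delta_0^2$. The partial fraction expansion of $\tanh$ gives $\varepsilon=2U_0^2\sum_{k\ge0}1/d_k$. The inequality $\sinh\pi\delta_0\ge2\delta_0$ is equivalent to $\tanh\pi\delta_0\ge\delta_0/\sqrt{d_0}$. Since also $\sqrt{d_0}\ge1/2$, we have

$$U_0^2/\sqrt{d_0}\le\varepsilon/\pi,\qquad U_0^2<d_0.\tag{11}$$

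The quantity $w=2e^{i\delta}a_{1L}\bar a_{2L}$ obeys $w_t=i\delta_tw+2iU(1-2P)$ and $P_t=U\operatorname{Im}w$. For $t<0$ put $u=\operatorname{sech}^2t$, so that $d/dt=2u\sqrt{1-u}\,d/du$. Substitution shows that the solution is

$$1-2P=\sqrt{1-u}\sum_{k\ge0}F_ku^k,\qquad w=U_0\sum_{k\ge0}\frac{\delta_0+i(k+\frac12)}{d_k}F_ku^{k+1/2},$$
$$F_k=\frac{(1/2)_k}{k!}\prod_{j<k}\Big(1-\frac{U_0^2}{d_j}\Big).\tag{12}$$

By (11), all $F_k$ are positive, so $P$ increases for $t\le0$. The weights $\sqrt{1-u}\,(1/2)_ku^k/k!$ sum to one, and the mean of $k$ with respect to them is $1/(2\sinh^2t)$. Moreover,

$$1-\prod_{j<k}\Big(1-\frac{U_0^2}{d_j}\Big)\le\sum_{j<k}\frac{U_0^2}{d_j}\le\min\Big\{\frac\varepsilon2,\frac{kU_0^2}{d_0}\Big\}.$$

Averaging over $k$ gives

$$P(t)\le\min\Big\{\frac\varepsilon4,\ \frac{U_0^2}{4d_0\sinh^2t}\Big\},\qquad t\le0.\tag{13}$$

Since $U$ and $\delta$ are even, $V(-t,-s)=\sigma_zV(t,s)\sigma_z$. Together with unitarity, this yields

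$$P(t,s)=P(s,t)=P(-t,-s),\qquad P(\infty,s)=P(-s).\tag{14}$$

Let $\mathbf n(t)$ be the unit Bloch vector of the state $V(t,-\infty)^{-1}(1,0)^{\mathsf T}$. Then

$$P(t,s)=\tfrac12\big(1-\mathbf n(t)\cdot\mathbf n(s)\big)=\tfrac14|\mathbf n(t)-\mathbf n(s)|^2,\qquad |\mathbf n_t|=2U.$$

In particular, $\sqrt{P(t,s)}$ satisfies the triangle inequality. Writing $\mathbf n(t)=\mathbf n(\infty)+[\mathbf n(t)-\mathbf n(\infty)]$, we obtain

$$|\partial_sP(t,s)|\le|\partial_sP(\infty,s)|+2U(s)\sqrt{P(-t)}.$$

We integrate this over $0\le s\le t$. The function $P(\infty,s)=P(-s)$ is monotone there, and $\int_0^tU\,ds\le U_0\sinh t$. Hence (13) and (11) give

$$\int_0^t|\partial_sP(t,s)|\,ds\le\frac\varepsilon4+\frac{U_0^2}{\sqrt{d_0}}\le\Big(\frac14+\frac1\pi\Big)\varepsilon\le\Lambda\equiv0.57\,\varepsilon,\qquad t\ge0.\tag{15}$$

As $P(t,t)=0$, it follows from (14) and (15) that $P(t,0)\le\Lambda$ for every $t$. The triangle inequality then gives, for all $t$ and $s$,

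$$P(t,s)\le4\Lambda,\qquad P(t)\le\big(\sqrt\Lambda+\tfrac12\sqrt\varepsilon\big)^2\le1.6\,\varepsilon.\tag{16}$$

*Convergence and error estimate.* We use different norms before and after the resonance crossing:

$$N(f)=\int_{-\infty}^0|df|,\qquad S(f)=\sup_{t\ge0}|f(t)|,\qquad \|f\|=\max\{6N(f),S(f)\}.$$

Clearly $\sup_t|f|\le\|f\|$ and $S(fg)\le S(f)S(g)$. Also $N(fg)\le N(f)N(g)$, because $|f(t)|$ does not exceed the variation of $f$ on $(-\infty,t]$.

For $t\le0$ we differentiate (7) and exchange the order of integration. By (14) and (15), $\int_s^0|\partial_tP(t,s)|\,dt\le\Lambda$, so $N(Gf)\le\Lambda N(f)$. For $t\ge0$, integration by parts on $[0,t]$ gives

$$Gf(t)=\int_{-\infty}^0\big[P(t,s)-P(t,0)\big]df(s)-\int_0^tf(s)\,\partial_sP(t,s)\,ds.\tag{17}$$

Therefore $S(Gf)\le4\Lambda N(f)+\Lambda S(f)$. Combining these estimates,

$$\|3G[fg]\|\le3\Big(\frac4{36}+1\Big)\Lambda\|f\|\,\|g\|=1.9\,\varepsilon\,\|f\|\,\|g\|.\tag{18}$$

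By (13) and (16), $\|p_0\|\le0.4\,\varepsilon$. Induction in (9) now gives

$$\|p_n\|\le0.4\,\varepsilon\,C_n\,(0.76\,\varepsilon^2)^n,\qquad C_n=\frac{(2n)!}{n!\,(n+1)!},\tag{19}$$

where we used the Catalan recurrence $C_n=\sum_{j+k=n-1}C_jC_k$.

For $\varepsilon\le1/2$ we have $x=0.76\,\varepsilon^2\le0.19<1/4$, so series (9) converges absolutely and uniformly. Its sum is a bounded solution of (8) and therefore equals $p$. From $\sum C_nx^n=(1-\sqrt{1-4x})/(2x)$ we find $\sum_{n\ge2}C_nx^n\le4.23\,x^2$, and $0.4\cdot0.76^2\cdot4.23<1$.

At $t=+\infty$ the two terms of (17) are bounded by $1.6\,\varepsilon N(f)$ and $\frac14\varepsilon S(f)$. There the constant $1.9$ in (18) can be replaced by $0.9$, which reduces the bound on each $p_n(+\infty)$, $n\ge1$, by more than half. We have thus proved that **for $\varepsilon\le1/2$ and every $\delta_0$,**

$$\sup_t|p(t)-p_0(t)-p_1(t)|\le\varepsilon^5,\qquad |p(+\infty)-p_0(+\infty)-p_1(+\infty)|\le\tfrac12\varepsilon^5.\tag{20}$$

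At small detuning the series converges in a wider range. The elementary bounds $\sqrt{P(t,s)}\le|\int_s^tU|$ and $|\partial_sP|\le2U(s)\sqrt{P(t,s)}$ allow $\Lambda$ to be replaced by $\ell=\pi^2U_0^2/4$. In the norm $\max\{4N,S\}$ one then has $\|p_0\|\le\ell$, and the constant in (18) becomes $15\ell/4$. Hence (9) also converges whenever $U_0\le1/\pi$. The two criteria cover both time-dependent examples of [7], namely $(U_0,\delta_0)=(2.5,70)$ and $(0.3,0.01)$.

*Closed form of the correction.* We now evaluate (10), with no restriction on $U_0$. We take $\delta_0>0$; the case $\delta_0=0$ follows by continuity. Consider the linear three-level problem

$$i\frac{dc_0}{dt}=\kappa_1Ue^{-i\delta}c_1,\quad i\frac{dc_1}{dt}=\kappa_1Ue^{i\delta}c_0+\kappa_2Ue^{-i\delta}c_2,\quad i\frac{dc_2}{dt}=\kappa_2Ue^{i\delta}c_1,\tag{21}$$

with $\kappa_1^2=2-\eta$, $\kappa_2^2=2-2\eta$, small real $\eta$, and $c(-\infty)=(1,0,0)$.

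Put $m=|c_1|^2+2|c_2|^2$. Repeating the derivation of (4) with $\kappa_1c_0\bar c_1+\kappa_2c_1\bar c_2$ in place of $W$, we get

$$m=K\big[\kappa_1^2|c_0|^2+(\kappa_2^2-\kappa_1^2)|c_1|^2-\kappa_2^2|c_2|^2\big]=K\big[2-\eta-2m+3\eta|c_2|^2\big].$$

Hence

$$m=(2-\eta)P+3\eta\,G\big[|c_2|^2\big].\tag{22}$$

At $\eta=0$ the solution of (21) is $(a_{1L}^2,\sqrt2\,a_{1L}a_{2L},a_{2L}^2)$, so $|c_2|^2\to P^2$ uniformly as $\eta\to0$. It follows that $\partial_\eta m|_{\eta=0}=-P+3G[P^2]=-P+16p_1$. Thus, at all times including $t=+\infty$,

$$p_0(t)+p_1(t)=\frac1{16}\Big(5P(t)+\frac{\partial m(t)}{\partial\eta}\Big|_{\eta=0}\Big).\tag{23}$$

Three-level problems solvable in Clausen functions go back to Carroll and Hioe [10], and we claim no novelty for the solvability of (21). We derive what is needed directly. The amplitudes $b_k=c_ke^{-i(k-1)\delta}$ obey $i\,db/dt=Hb$, where

$$H=U_0X\operatorname{sech}t+2\delta_0J\tanh t,\qquad X=\begin{pmatrix}0&\kappa_1&0\\\kappa_1&0&\kappa_2\\0&\kappa_2&0\end{pmatrix},\qquad J=\operatorname{diag}(-1,0,1).\tag{24}$$

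Let $\nu_1,\nu_2,\nu_3$ be the eigenvalues of $U_0X+2i\delta_0J$. They are the roots of

$$\chi(\nu)=\nu^3-(4\mu^2-3\eta U_0^2)\,\nu+2i\eta\,\delta_0U_0^2.\tag{25}$$

Put $\rho=-i\delta_0$. For $t<0$ the equations for $b_0$ and $b_2$ are satisfied by

$$b_0=\sum_kA_ku^{k+\rho},\qquad b_1=-\frac{2i\tanh t}{\kappa_1U_0}\sum_kkA_ku^{k+\rho-1/2},\qquad b_2=\frac{\kappa_2}{\kappa_1}\sum_k\frac{kA_k}{k+2\rho}u^{k+\rho}.$$

The equation for $b_1$ then requires $8(k+1)(k+\frac12+\rho)(k+2\rho)A_{k+1}=\chi(2k+2\rho)A_k$. With $A_0=1$ this gives

$$c_0(t)={}_3F_2\Big(\rho-\frac{\nu_1}2,\ \rho-\frac{\nu_2}2,\ \rho-\frac{\nu_3}2;\ \frac12+\rho,\ 2\rho;\ \operatorname{sech}^2t\Big).\tag{26}$$

For $t\ge0$ the function (26) is continued analytically in $t$, which takes its argument once around the point $1$. Conservation of the norm and the first of Eqs. (21) give

$$m=2-2|c_0|^2-\frac{|dc_0/dt|^2}{\kappa_1^2U^2}.\tag{27}$$

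Equations (23), (26), and (27) describe the whole temporal dynamics, with the accuracy (20).

*Final transition probability.* We obtain $m(+\infty)$ from the monodromy of (24). The argument is a form of the rigidity of hypergeometric equations [11]. Monodromy was used to compute transition probabilities in [12], and related symmetry and trace constraints were used for multistate LZ models in [13].

Let $B(t,s)$ be the propagator of (24), and let $\Pi=\operatorname{diag}(1,-1,1)$. From $H(-t)=-\Pi H(t)\Pi$ we have $B(-T,0)=\Pi B(T,0)\Pi$. Therefore

$$B(T,-T)=B(T,0)\,\Pi\,B(T,0)^{-1}\Pi=(1-2\psi\psi^\dagger)\,\Pi,\tag{28}$$

where the unit vector $\psi$ is the middle column of $B(T,0)$. In the limit $T\to\infty$, put $r_k=1-2|\psi_k|^2$. Then $r_0+r_1+r_2=1$, and the probability of the transition $0\to k$ is $4|\psi_0|^2|\psi_k|^2$ for $k=1,2$.

The only singularity of $H$ in the strip $0\le\operatorname{Im}t\le\pi$ is the pole at $t=i\pi/2$. Define $M(t)=B(i\pi-t,t)$ along a path that makes a counterclockwise half-turn about this pole. Since $H(i\pi-t)=-H(t)$, we have $M_t=-i[H,M]$, so the eigenvalues of $M$ do not depend on $t$. We evaluate them in two limits.

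First, near the pole, $-iH=-(U_0X+2i\delta_0J)/\zeta+O(|\zeta|)$ with $\zeta=t-i\pi/2$. Integration along a shrinking semicircle gives $M\to\exp[-i\pi(U_0X+2i\delta_0J)]$. The eigenvalues are therefore $e^{-i\pi\nu_j}$.

Second, for $t=-T$ we take the path along the real axis to $T$ and then vertically to $T+i\pi$. This gives $M=[e^{2\pi\delta_0J}+O(e^{-T})]\,B(T,-T)$.

Taking the traces of $M$ and $M^{-1}$ and using (28), we find

$$e^{\mp2\pi\delta_0}r_0-r_1+e^{\pm2\pi\delta_0}r_2=\sum_je^{\mp i\pi\nu_j}.\tag{29}$$

In terms of $\alpha=(r_0+r_2)/2$ and $\beta=(r_0-r_2)/2$, these equations and $\sum r_k=1$ yield

$$\alpha=\frac{1+\sum_j\cos\pi\nu_j}{4\cosh^2\pi\delta_0},\qquad \beta=\frac{i\sum_j\sin\pi\nu_j}{2\sinh2\pi\delta_0},$$
$$m(+\infty)=4|\psi_0|^2\big(|\psi_1|^2+2|\psi_2|^2\big)=2(1-\alpha-\beta)(1+\beta).\tag{30}$$

At $\eta=0$ the roots of (25) are $0$ and $\pm2\mu$, so $\alpha=1-P_\infty$ and $\beta=0$. For $\mu\ne0$, the derivatives of these roots with respect to $\eta$ are, respectively,

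$$\frac{i\delta_0U_0^2}{2\mu^2},\qquad \mp\frac{3U_0^2}{4\mu}-\frac{i\delta_0U_0^2}{4\mu^2}.$$

Substitution into (30) gives, at $\eta=0$,

$$\partial_\eta\alpha=\tfrac34Q,\qquad \partial_\eta\beta=-\frac{\pi\delta_0U_0^2\sin^2\pi\mu}{2\mu^2\sinh2\pi\delta_0},\qquad Q\equiv U_0^2\frac{\partial P_\infty}{\partial(U_0^2)}=\frac{\pi U_0^2\sin2\pi\mu}{2\mu\cosh^2\pi\delta_0}.\tag{31}$$

Consequently,

$$\partial_\eta m(+\infty)=-2\,\partial_\eta\alpha-2(1-P_\infty)\,\partial_\eta\beta=-\frac32Q+\frac{Q^2}{2\varepsilon},$$

and this extends to $\mu=0$ by continuity. Combining it with (23) and (20), we arrive at the principal formula. **For $\varepsilon\le1/2$ and every $\delta_0$,**

$$\boxed{\ \Big|\,p(+\infty)-\frac1{32}\Big(10P_\infty-3Q+\frac{Q^2}{\varepsilon}\Big)\Big|\le\frac{\varepsilon^5}2\ }\tag{32}$$

with $\varepsilon$, $P_\infty$, and $Q$ given by (3), (6), and (31). In particular, the expansion of $p(+\infty)$ in the coupling is elementary through order $U_0^8$.

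*Limiting cases.* Two independent checks are available. At $\delta_0=0$, system (1) integrates directly to

$$p(+\infty)=\frac12\tanh^2\sqrt{\frac\varepsilon2}=\frac\varepsilon4-\frac{\varepsilon^2}{12}+\frac{17\varepsilon^3}{720}-\frac{31\varepsilon^4}{5040}+\frac{691\varepsilon^5}{453600}-\dots$$

The approximation in (32) reproduces the first four terms and has the fifth coefficient $502/453600$. Its error is $\varepsilon^5/2400+O(\varepsilon^6)$, so the exponent in (20) and (32) is sharp.

For $\delta_0\to\infty$ at fixed $\varepsilon$, the approximation tends to $[10(1-e^{-\varepsilon})-3\varepsilon e^{-\varepsilon}+\varepsilon e^{-2\varepsilon}]/32$. In our notation, the LZ result of [3] for large particle number reads

$$\frac12-\frac{\ln(2-e^{-\varepsilon/2})}{\varepsilon}=\frac\varepsilon4-\frac{\varepsilon^2}8+\frac{13\varepsilon^3}{192}-\frac{5\varepsilon^4}{128}+\dots$$

The two expansions again agree in all four terms.

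*Comparison with earlier approximations.* Formula (6) can be written as $1-P_\infty=\prod_{k\ge0}(1-v_k\varepsilon)^2$, where $v_k=U_0^2/(\varepsilon d_k)$ and $\sum v_k=1/2$. Put $s_j=2\sum_kv_k^j$. Then

$$P_\infty=\varepsilon-\tfrac12(1-s_2)\varepsilon^2+\big(\tfrac16-\tfrac12s_2+\tfrac13s_3\big)\varepsilon^3+O(\varepsilon^4),$$

and (32) gives

$$p(+\infty)=\frac{P_\infty}4+\gamma\varepsilon^3+O(\varepsilon^4),\qquad \gamma=\frac1{32}\Big(\frac56-\frac32s_2+s_2^2-\frac{s_3}3\Big).\tag{33}$$

The coefficient $\gamma$ equals $1/80$ at $\delta_0=0$ and tends to $5/192$ as $\delta_0\to\infty$. Differentiating the partial fraction expansion of $\tanh$ gives

$$s_2=\frac{\sinh y-y}{y(\cosh y-1)},\qquad y=2\pi\delta_0.$$

Termwise comparison of the Taylor series shows that $s_2\le1/3$. Also $s_3\le s_2/2$, since $v_k\le1/2$. Hence $32\gamma\ge\frac56-\frac53s_2+s_2^2\ge\frac7{18}$, so $\gamma\ge7/576$ for every $\delta_0$.

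The final probability proposed in [7] is

$$P_\infty\frac{1-\sqrt{1-3P(0)^2}}{6P(0)^2}=\frac{P_\infty}4+\frac3{256}\varepsilon^3+O(\varepsilon^4),$$

where we used $P(0)=\varepsilon/4+O(\varepsilon^2)$. At every detuning it falls short of the true value by at least $\varepsilon^3/2304+O(\varepsilon^4)$.

The formula of [5], as quoted in [7], has the coefficient $\frac3{256}(1+2\delta_0^2)/(1+\delta_0^2)$ in place of $\gamma$. This is incorrect in both limits, $\delta_0\to0$ and $\delta_0\to\infty$.

The cubic equation $2p^2(1-2p)=(a/U_0^2)(p-P_\infty/4)$ of [9] agrees with (33) only if $a=\delta_0\coth(\pi\delta_0)/(8\pi\gamma)$. This determines the weak coupling value of its constant.

Finally, we show that varying the effective coupling cannot raise the order of the ansatz of [7]. Fix $\delta_0$ and put $\hat K=K/U_0^2$, which does not depend on $U_0$. Any function $f=CP(t;U_0^*,\delta_0)$ satisfies $(1+\lambda\hat K)f=\hat K[C\lambda/2]$, where $\lambda=2U_0^{*2}$. With $\varphi=p/U_0^2$, Eq. (4) gives

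$$(1+\lambda\hat K)(p-f)=\hat K\Big[\frac{U_0^2}4-\frac{C\lambda}2+(\lambda-2U_0^2)U_0^2\varphi+3U_0^6\varphi^2\Big].\tag{34}$$

The operator $\hat K$ is injective on bounded continuous functions. Indeed, if $\hat Kh=0$, then $Z=\int_{-\infty}^tU(s)e^{i(\delta(t)-\delta(s))}h(s)\,ds$ is purely imaginary. The equation $Z_t=Uh+i\delta_tZ$ then makes $Z$ constant, so $Z=0$ and $h=0$.

As $U_0\to0$, $\varphi$ tends uniformly to the nonconstant function $\hat K1/4$. Hence $\hat K1$, $\hat K\varphi$, and $\hat K\varphi^2$ have linearly independent limits. For small $U_0$, Eq. (34) therefore implies

$$\sup_t|p-f|\ge c\,\frac{U_0^2|\lambda-2U_0^2|+3U_0^6}{1+\lambda\|\hat K\|_\infty},$$

where $\|\hat K\|_\infty$ is the operator norm for the supremum norm and $c>0$ depends only on $\delta_0$. For $\lambda\le1$ the right-hand side is at least a constant times $U_0^6$. For $\lambda>1$ it is at least a constant times $U_0^2$. Thus, **for each $\delta_0$ there is $c'>0$ such that, for all sufficiently small $\varepsilon$,**

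$$\inf_{C,\,U_0^*}\ \sup_t\big|p(t)-CP(t;U_0^*,\delta_0)\big|\ge c'\varepsilon^3.\tag{35}$$

## 3. CONCLUSION

We have represented the solution of the nonlinear DK problem in the weak interaction regime by a series whose convergence is uniform in time and detuning. The first nonlinear term is the response of a solvable three-level system to a small asymmetry of its couplings. This observation gives the temporal dynamics in terms of a Clausen function and the final probability in the elementary form (32). The error is at most $\varepsilon^5$, and this order is sharp. A scaled two-state solution with the same detuning cannot do better than order $\varepsilon^3$ over the whole time domain, even with an optimal effective coupling.

The numerical constants in our bounds are conservative, as the case $\delta_0=0$ shows. The closed form of $p_1$ holds for all parameters, but the bound (20) is proved only for $\varepsilon\le1/2$, and we make no claim about the strong interaction regime treated in [8, 9]. Whether the next term $p_2$ also has a closed form remains open.
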